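\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Af}{\mathbb{A}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\hmld}{\widehat{\mathrm{mld}}}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{conj}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[Theorem]{Definition}
\newtheorem{say}[Theorem]{}

\begin{document}

\title[The highest Mather minimal log discrepancies]
{A short proof of the Ishii--Reguera theorem on the highest
Mather minimal log discrepancies}
\author{Claude}
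\date{Autonomous unpublished manuscript}

\begin{abstract}
Ishii and Reguera determined the $d$-dimensional pairs whose Mather minimal
log discrepancy with respect to the Jacobian ideal is at least $d-1$. They
are the compound Du Val singularities, normal crossing double singularities
and pinch points without boundary, and the non-singular points with a
boundary of multiplicity at most $1$. We give a short proof, which needs
neither computations of jet schemes nor the classification of rational
double points. Once inversion of adjunction is applied, the singular and the
non-singular case both follow from one inequality, read off from a
triangular Jacobian determinant.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $X$ be a variety of dimension $d\geq 1$ over an algebraically closed
field $k$ of characteristic zero, and let $x\in X$ be a closed point. The
minimal log discrepancy $\mld(x;X,B)$ of a pair makes sense when $X$ is
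normal and $K_X+B$ is $\RR$-Cartier. Ishii \cite{Is} and de Fernex and
Docampo \cite{DD} introduced a variant $\hmld(x;X,\cJ_XB)$, built from the
Mather discrepancy and the Jacobian ideal $\cJ_X$, which makes sense on
every variety. On normal local complete intersections the two invariants
agree.

Shokurov conjectured that $\mld(x;X,B)\leq d$, and a proof of this bound has
recently been announced by Landi \cite{La}. A second conjecture of Shokurov
concerns the values close to $d$.

\begin{conj}[see {\cite[Conjecture 1.3]{IR1}}]\label{sho}
We have $\mld(x;X,B)>d-1$ exactly when $X$ is non-singular at $x$ and
$\mult_xB<1$, and the blow-up of $x$ then computes the minimal log
discrepancy.
\end{conj}

For results in dimension three see \cite{Am}. Ishii and Reguera settled the
Mather version in all dimensions, including the boundary value $d-1$. The
purpose of this paper is to give a simpler proof of their theorem.

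\begin{Theorem}[{\cite[Theorem 1.4]{IR1}}]\label{main}
Let $B$ be an effective $\RR$-Cartier divisor on an arbitrary variety $X$ of
dimension $d$. Then $\hmld(x;X,\cJ_XB)\geq d-1$ if and only if one of the
following holds near $x$:
\begin{enumerate}
\item[(i)] $X$ has a normal crossing double singularity or a pinch point at
$x$, and $B=0$;
\item[(ii)] $d\geq2$, $X$ has a compound Du Val singularity at $x$, and
$B=0$;
\item[(iii)] $X$ is non-singular at $x$, and $\mult_xB\leq1$.
\end{enumerate}
The value of $\hmld(x;X,\cJ_XB)$ is $d-1$ in cases {\rm(i)} and {\rm(ii)}.
In case {\rm(iii)} it is $\mld(x;X,B)=d-\mult_xB$, and it is attained by the
exceptional divisor of the blow-up of $x$.
\end{Theorem}

As in \cite{IR1}, this has consequences for the usual invariant.

\begin{Corollary}\label{cor}
If $X$ is a normal local complete intersection at $x$, then
Theorem~\ref{main} holds for $\mld(x;X,B)$, and Conjecture~\ref{sho} holds
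at $x$. In particular this applies to every non-singular point.
\end{Corollary}

The proof in \cite{IR1} computes jet schemes and sorts double points by
invariants of Hironaka. In each class it identifies a surface section by
means of the $ADE$ classification, and it passes to general sections by the
deformation theory of Du Val singularities. The non-singular case is a
separate induction along a tower of blow-ups, based on Hironaka's theorem on
multiplicities. The later treatment in arbitrary characteristic \cite{IR2}
also rests on the classification of double points of surfaces. The
two-dimensional list reappears in \cite{LMPZ}, again through normal forms.
For Gorenstein threefolds the result goes back to Reid \cite{Re} and
Markushevich \cite{Mar} (see also \cite{Mas}), and Kawakita \cite{Ka} treated
the terminal case by Riemann--Roch, without classification.

Our proof rests on Lemma~\ref{key}. Let $v$ be a divisorial valuation
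centered at a non-singular point with coordinates $x_1,\dots,x_N$. The lemma
says that $\partial/\partial x_i$ lowers $v$ on $k[[x_i,\dots,x_N]]$ by at
most a number $\lambda_i$, and that the \emph{sum} of the $\lambda_i$ is at
most the log discrepancy of $v$. Case (iii) is an immediate consequence. In
the singular case, three differentiations of the equation bound all log
discrepancies from below, in all dimensions at once. The bound survives
$d-2$ general hyperplane sections. So the resulting surface, if normal, is
canonical, and we never need to know its type.

Several ingredients are borrowed. Bounding a valuation by differentiation
and a Jacobian determinant is the classical approach to Izumi's inequality;
see \cite[p.~178]{To} and \cite{Li}. Lemma~\ref{key} refines that argument.
The equations in Lemma~\ref{form} are essentially those of
\cite[Theorem 3.25]{IR1}, and the two weights which produce them come from
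the usual treatment of Du Val points \cite{Re}, \cite[4.25]{KM}.
Lemmas~\ref{bertini} and~\ref{double} are known, and we include their short
proofs. Like \cite{IR1}, we quote inversion of adjunction. Apart from this we
use only textbook results and the basic facts recalled in \ref{mather}
and Definition~\ref{defs}.

\section{Preliminaries on valuations and Mather discrepancy}

\begin{say}\label{mather}
A variety is a reduced, separated, pure-dimensional scheme of finite type
over $k$. All statements concern germs at $x$. An effective $\RR$-Cartier
divisor is a finite sum $B=\sum r_jB_j$, where $r_j\geq0$ and $B_j$ is
defined by a non-zero element $b_j\in\cO_{X,x}$.

For a prime divisor $E$ on a resolution of $X$, let $\widehat k_E$ be the
least order along $E$ of the pull-back of a local section of
$\wedge^d\Omega_X$. For an ideal $\fa\subset\cO_X$ one sets
$$
\hmld(x;X,\cJ_X\fa B)=\inf_E\,
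\{\widehat k_E+1-\ord_E\cJ_X-\ord_E\fa-\ord_EB\},
$$
where $E$ runs over the prime divisors with center $x$. A negative infimum
is read as $-\infty$. If $X$ is a normal local complete intersection, then
$\widehat k_E-\ord_E\cJ_X$ is the usual discrepancy
\cite[Remark 9.6]{EM}, so that
\begin{equation}\label{lci}
\hmld(x;X,\cJ_X\fa B)=\mld(x;X,\fa B).
\end{equation}
\end{say}

\begin{say}
\emph{Inversion of adjunction} (\cite[Proposition 3.10]{Is},
\cite[Theorem 4.10]{DD}; see \cite[\S3]{IR2} for varieties in the above
sense). Suppose that $X$ is closed of codimension $c$ in a non-singular
variety $A$, with ideal $I_X$. If $\fa\subset\cO_A$ is an ideal which
vanishes identically on no component of $X$, then
\begin{equation}\label{inv}
\hmld(x;X,\cJ_X\cdot\fa\cO_X)=\mld(x;A,I_X^c\,\fa).
\end{equation}
\end{say}

\begin{say}\label{notation}
Let $A$ be non-singular of dimension $N$, let $\fm$ be the ideal of
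$x\in A$, and put $R=\widehat\cO_{A,x}$. By \emph{coordinates} we mean any
regular system of parameters $x_1,\dots,x_N$ of $R$. We write
$$
\partial_i=\partial/\partial x_i,\qquad R_i=k[[x_i,\dots,x_N]].
$$

Let $E$ be a prime divisor with center $x$ on a resolution $Y\to A$, and let
$a_E=\ord_EK_{Y/A}+1$ be its log discrepancy. At a general closed point of
$E$ choose local parameters $t_1,\dots,t_N$ of $Y$ with $E=(t_1=0)$.
Pull-back is a homomorphism $R\to k[[t_1,\dots,t_N]]$, and we write $v$ for
the $t_1$-adic order on both rings. Then $v$ extends $\ord_E$, vanishes on
units, and is at least $v(\fm)\geq1$ on the non-units of $R$. In any
coordinates,
\begin{equation}\label{jac}
v\bigl(\det(\partial x_i/\partial t_j)\bigr)=a_E-1.
\end{equation}

Give the coordinates positive integer weights $w_1,\dots,w_N$ without common
factor. If every monomial of $f\in\cO_{A,x}$ has weight at least $n$, then
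\begin{equation}\label{weight}
\mld(x;A,f)\leq w_1+\dots+w_N-n.
\end{equation}
Indeed, choose $x_i'\in\cO_{A,x}$ congruent to $x_i$ modulo $\fm^{w_i+1}R$,
and let $E$ be the exceptional divisor of the weighted blow-up in the $x_i'$.
Then $a_E=\sum w_i$ and $v(x_i)=w_i$, so $v(f)\geq n$.
\end{say}

\begin{Lemma}\label{key}
Fix coordinates and a prime divisor $E$ over $A$ with center $x$. There are
integers $\lambda_i\geq v(x_i)\geq1$ such that
$$
\lambda_1+\dots+\lambda_N\leq a_E
\qquad\text{and}\qquad
v(\partial_ih)\geq v(h)-\lambda_i\quad\text{for all }h\in R_i.
$$
In particular, if the monomial $x_i^n$ occurs in $h\in R_i$, then
$v(h)\leq n\lambda_i$.
\end{Lemma}

\begin{proof}
For each $i$ take any $h_i\in R_i$ with $v(\partial_ih_i)<\infty$. The matrix
$(\partial_jh_i)$ is triangular, so the chain rule gives
$$
\det(\partial h_i/\partial t_j)
=\partial_1h_1\cdots\partial_Nh_N\cdot\det(\partial x_i/\partial t_j).
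$$
Now $\partial/\partial t_1$ lowers $v$ by at most one, and the other
$\partial/\partial t_j$ do not lower it. Hence the left side has order at
least $\sum v(h_i)-1$, and \eqref{jac} yields
$$
\sum_{i=1}^N\bigl(v(h_i)-v(\partial_ih_i)\bigr)\leq a_E.
$$
Let $\lambda_i$ be the supremum of the $i$-th summand over all choices of
$h_i$. The choice $h_i=x_i$ shows that $\lambda_i\geq v(x_i)$. Since the
$h_i$ are chosen independently, $\sum\lambda_i\leq a_E$. Finally, if $x_i^n$
occurs in $h$, then $\partial_i^nh$ is a unit, so $0\geq v(h)-n\lambda_i$.
\end{proof}

\begin{Lemma}\label{bertini}
Let $A$ be open in $\Af^N$ with $N\geq2$, and let $\fa\subset\cO_A$ be a
non-zero ideal. A general hyperplane $H$ through $x$ satisfies
$$
\mld(x;H,\fa\cO_H)=\mld(x;A,\fa\fm).
$$
\end{Lemma}

\begin{proof}
By \eqref{inv} the left side is $\mld(x;A,\fa I_H)$. Let $\pi:Y\to A$ be a
log resolution of $\fa\fm$, with $\fm\cO_Y=\cO_Y(-F)$. The divisors
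$H'=\pi^*H-F$ form a free linear system, so by Bertini's theorem $\pi$ is
also a log resolution of $\fa I_H$. The pairs $(A,\fa I_H)$ and $(A,\fa\fm)$
have the same log discrepancy along every prime divisor on $Y$ except $H'$,
where the values are $0$ and $1$. For either pair, the minimal log
discrepancy at $x$ is $-\infty$ if a prime divisor meeting $F$ has negative
log discrepancy, and otherwise it is the least log discrepancy of a
component of $F$. So the two are equal.
\end{proof}

\section{Characterization of top singularities}

\begin{defn}\label{defs}
Following \cite{IR1}, we call $(X,x)$ a \emph{top singularity} if
$\hmld(x;X,\cJ_X)=d-1$.

It is a \emph{normal crossing double singularity}, respectively a
\emph{pinch point}, if $\widehat\cO_{X,x}$ is isomorphic to the quotient of
$k[[x_1,\dots,x_{d+1}]]$ by $x_1x_2$, respectively by $x_1^2-x_2^2x_3$.

A \emph{Du Val singularity} is a singular point $x$ of a normal surface $S$
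whose minimal resolution is crepant. Equivalently, it is a singular point at
which $S$ is canonical, that is, $\mld(x;S)\geq1$ \cite[4.4, 4.5]{KM}.

A singular point $x$ of a hypersurface in $\Af^{d+1}$, $d\geq2$, is
\emph{compound Du Val} if cutting successively by $d-2$ general hyperplanes
through $x$ gives a Du Val singularity.
\end{defn}

\begin{Lemma}\label{double}
If $X$ is singular at $x$, then $\hmld(x;X,\cJ_X)\leq d-1$. Equality is
possible only at a double point of a hypersurface.
\end{Lemma}

\begin{proof}
Let $d+c$ be the embedding dimension at $x$, so that $c\geq1$. By a general
linear projection, embed a neighborhood of $x$ as a closed subvariety of an
open set $A\subset\Af^{d+c}$. The order $e$ of $I_X$ at $x$ is at least $2$.
By \eqref{inv}, the blow-up of $x\in A$ gives
$$
\hmld(x;X,\cJ_X)\leq d+c-ce=d-c(e-1)\leq d-1.
$$
Equality forces $c=1$ and $e=2$.
\end{proof}

\begin{say}
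Thus all the singularities in Definition~\ref{defs} are hypersurface
singularities. For the rest of this section we assume that $X=(f=0)$ in an
open set $A\subset\Af^N$, where $N=d+1$ and $\mult f\geq2$. By \eqref{inv}
and Lemma~\ref{double}, the point $x$ is a top singularity if and only if
$\mld(x;A,f)\geq d-1$. When working in $R$ we may multiply $f$ by a unit,
since this changes no $v(f)$.

As $(N+1)-4=(N+3)-6=d-2$, inequality \eqref{weight} gives the following
test.
\begin{itemize}
\item[$(*)$] The point $x$ is not a top singularity if, in some coordinates,
all monomials of $f$ have weight $\geq4$ for the weights $(2,1,\dots,1)$, or
all have weight $\geq6$ for the weights $(3,2,1,\dots,1)$.
\end{itemize}
\end{say}

\begin{Lemma}\label{form}
Let $(X,x)$ be a top singularity. In suitable coordinates and up to a unit,
$f=x_1^2+g$, where $g\in R_2$ satisfies one of the following:
\begin{enumerate}
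\item[(a)] $\mult g=2$, and $x_2^2$ occurs in $g$;
\item[(b)] $\mult g=3$, $N\geq3$, and $g=x_2^3+px_2+q$ with $p,q\in R_3$,
where $x_3^n$ occurs in $p$ for some $n\leq3$ or in $q$ for some $n\leq5$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $\mult f=2$ by Lemma~\ref{double}. Weierstrass preparation and
completing the square give $f=x_1^2+g$ with $g\in R_2$, and $\mult g\leq3$
by $(*)$. If $\mult g=2$, a linear change of $x_2,\dots,x_N$ gives (a).

If $\mult g=3$, Weierstrass preparation and completing the cube give
$g=u(x_2^3+px_2+q)$ with $p,q\in R_3$ and a unit $u\in R_2$. We remove $u$
by replacing $x_1$ with $x_1/\sqrt u$ and $f$ with $f/u$. By $(*)$, either
$\mult p\leq3$ or $\mult q\leq5$. In particular $N\geq3$, since otherwise
$p=q=0$. A general linear change of $x_3,\dots,x_N$ now gives (b).
\end{proof}

The next statement is the main step.

\begin{Proposition}\label{equiv}
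For $d\geq2$ the following are equivalent:
\begin{enumerate}
\item[(i)] $(X,x)$ is a top singularity;
\item[(ii)] $f$ can be written as in Lemma~\ref{form};
\item[(iii)] $\mld(x;A,f\,\fm^{d-2})\geq1$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Lemma~\ref{form} gives (i) $\Rightarrow$ (ii), and (iii) $\Rightarrow$ (i)
holds because $v(\fm)\geq1$ for every divisor with center $x$. Assume (ii).
Fix a prime divisor $E$ over $A$ with center $x$, and take
$\lambda_1,\dots,\lambda_N$ from Lemma~\ref{key}. We first show that
\begin{equation}\label{g}
v(g)<2\lambda_2+2\lambda_3.
\end{equation}
In case (a) we even have $v(g)\leq2\lambda_2$. In case (b), suppose that
\eqref{g} fails. Since $\partial_2^2g=6x_2$,
$$
\lambda_2\geq v(x_2)\geq v(g)-2\lambda_2\geq2\lambda_3.
$$
It follows that $v(g)\geq6\lambda_3$ and
$v(\partial_2g)\geq\lambda_2+2\lambda_3\geq4\lambda_3$. Hence
$$
v(p)=v(\partial_2g-3x_2^2)\geq4\lambda_3,\qquad
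v(q)=v(g-x_2^3-px_2)\geq6\lambda_3.
$$
But (b) and Lemma~\ref{key} give $v(p)\leq3\lambda_3$ or
$v(q)\leq5\lambda_3$. This contradiction proves \eqref{g}.

Next, $v(f)<\lambda_1+\lambda_2+\lambda_3$. Otherwise, since
$\partial_1f=2x_1$,
$$
\lambda_1\geq v(x_1)\geq v(f)-\lambda_1\geq\lambda_2+\lambda_3.
$$
Then $f$ and $x_1^2$ both have order at least $2\lambda_2+2\lambda_3$. So
does their difference $g$, contrary to \eqref{g}.

All these numbers are integers, and therefore
$$
a_E-v(f)\geq1+\sum_{i=4}^N\lambda_i\geq1+(d-2)\,v(\fm).
$$
This is (iii).
\end{proof}

\begin{Theorem}\label{top}
The top singularities are exactly the compound Du Val singularities, the
normal crossing double singularities and the pinch points.
\end{Theorem}

\begin{proof}
If $d\geq2$, let $L$ be cut out in $A$ by $d-2$ successive general
hyperplanes through $x$, and put $S=X\cap L$. This surface is singular at
$x$. If it is normal, then \eqref{lci}, \eqref{inv} and $d-2$ applications
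of Lemma~\ref{bertini} give
$$
\mld(x;S)=\mld(x;L,f|_L)=\mld(x;A,f\,\fm^{d-2}).
$$
So by Proposition~\ref{equiv}, whenever $S$ is normal,
\begin{equation}\label{section}
(S,x)\text{ is Du Val}\iff(X,x)\text{ is a top singularity}.
\end{equation}

\emph{The listed singularities are top.} For compound Du Val points this
follows from \eqref{section}. For $f=x_1x_2$, Lemma~\ref{key} gives
$a_E-v(f)\geq\sum_{i\geq3}\lambda_i\geq d-1$ for every $E$. After a linear
change of coordinates, a pinch point has the equation
$$
x_1^2+(x_2-x_3)^2(x_2+2x_3)=x_1^2+x_2^3-3x_3^2x_2+2x_3^3.
$$
This is of type (b), so Proposition~\ref{equiv} applies.

\emph{Every top singularity is listed.} Suppose first that
$\dim_x\Sing X\leq d-2$, so that $d\geq2$. By Bertini's theorem, a general
hyperplane section through $x$ is non-singular outside $\Sing X$. It also
contains no positive-dimensional component of $\Sing X$. Repeating this, we
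see that $S$ has an isolated singularity at $x$. Being a hypersurface, $S$
is then normal, and $(X,x)$ is compound Du Val by \eqref{section}.

Suppose now that $\dim_x\Sing X=d-1$, and write $f=x_1^2+g$ as in
Lemma~\ref{form}. The ring
$$
R/(f,\partial_1f,\dots,\partial_Nf)=R_2/(g,\partial_2g,\dots,\partial_Ng)
$$
has dimension $d-1$, and $R_2$ is factorial of dimension $d$. So some prime
element $h\in R_2$ divides $g$ and all its partial derivatives. One of the
$\partial_ih$ has smaller multiplicity than $h$ and is not divisible by $h$.
By the Leibniz rule, $g=h^2r$ for some $r\in R_2$. Since $\mult g\leq3$, we
have $\mult h=1$ and $\mult r\leq1$. Choose new coordinates of $R_2$ with
$x_2=h$, so that
$$
f=x_1^2+x_2^2\,r.
$$
If $r$ is a unit, then $f=(x_1+\sqrt{-r}\,x_2)(x_1-\sqrt{-r}\,x_2)$ defines
a normal crossing double singularity. Let $\mult r=1$. If the linear part of
$r$ were a multiple of $x_2$, all monomials of $f$ would have weight $\geq6$
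for $(3,2,1,\dots,1)$, contrary to $(*)$. Hence we can take $x_3=-r$, and $x$
is a pinch point.
\end{proof}

\section{The Mather version of Shokurov's conjecture}

It remains to take the boundary into account. The following statement is
Theorem~\ref{main}, divided according to whether $x$ is singular.

\begin{Theorem}
Let $B$ be an effective $\RR$-Cartier divisor on a variety $X$ of dimension
$d$, and put $m=\hmld(x;X,\cJ_XB)$.
\begin{enumerate}
\item Let $X$ be singular at $x$. Then $m\geq d-1$ if and only if $B=0$ near
$x$ and $(X,x)$ is one of the singularities listed in Theorem~\ref{top}. In
that case $m=d-1$.
\item Let $X$ be non-singular at $x$. Then $m\geq d-1$ if and only if
$\mult_xB\leq1$. In that case $m=\mld(x;X,B)=d-\mult_xB$, and the blow-up of
$x$ computes $m$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Write $B=\sum r_jB_j$ with $B_j=(b_j=0)$, keeping only the terms with
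$r_j>0$ and $x\in B_j$.

(1) Every divisor $E$ with center $x$ has $\ord_EB\geq\sum r_j$. By
Lemma~\ref{double},
$$
m\leq\hmld(x;X,\cJ_X)-\sum r_j\leq d-1-\sum r_j.
$$
So $m\geq d-1$ holds exactly when $B=0$ near $x$ and $(X,x)$ is a top
singularity. Now apply Theorem~\ref{top}.

(2) We have $m=\mld(x;X,B)$ by \eqref{lci}. Put
$\mu=\mult_xB=\sum r_j\mult b_j$. The exceptional divisor of the blow-up of
$x$ (the point itself if $d=1$) has log discrepancy $d-\mu$. Thus
$m\leq d-\mu$, and $m\geq d-1$ forces $\mu\leq1$.

Conversely, let $\mu\leq1$. After a general linear change of coordinates on
$A=X$, the monomial $x_1^{\mult b_j}$ occurs in $b_j$ for every $j$. For any
$E$ with center $x$, Lemma~\ref{key} gives $\ord_EB\leq\mu\lambda_1$ and
$a_E\geq\lambda_1+d-1$. Therefore
$$
a_E-\ord_EB\geq d-1+(1-\mu)\lambda_1\geq d-\mu,
$$
and $m=d-\mu$.
\end{proof}

Corollary~\ref{cor} follows from this theorem and \eqref{lci}.

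\end{document}
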